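\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\leftmost}{left}
\DeclareMathOperator{\Up}{U}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WR}{WReach}
\let\leq\leqslant
\let\geq\geqslant
\let\nleq\nleqslant
\let\epsilon\varepsilon

\begin{document}

\title[Nowhere dense classes and dimension: a short proof]{Nowhere Dense Graph Classes and Dimension:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret, Micek, Ossona de Mendez, and Wiechert proved that, among monotone classes of graphs, the nowhere dense ones are exactly those for which $n$-element posets of bounded height with cover graphs in the class have dimension $\Oh(n^\epsilon)$ for every $\epsilon>0$.
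We give a short proof of this theorem.
Each element of the poset is assigned a set of boundedly many elements above it, and one round of random sampling turns these sets into coordinates.
The coordinates take only the values $0$ and $1$, so the poset even embeds into a Boolean lattice of dimension $\Oh(n^\epsilon)$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\leq\!r$-subdivision} of a graph is obtained by replacing its edges with internally disjoint paths, each with at most $r$ internal vertices.
A graph class $\calC$ is \emph{nowhere dense} if to each $r\geq1$ there corresponds some $t\geq 1$ such that no $\leq\!r$-subdivision of $K_t$ is a subgraph of a member of $\calC$.
Planar graphs form such a class, as do graphs of bounded degree.
The notion has many equivalent descriptions, for instance through weak coloring numbers~\cite{NOdM}, the splitter game~\cite{GKS}, and neighborhood complexity~\cite{EGKKPRS}.
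This paper is about a description in terms of partially ordered sets (posets).

All graphs and posets here are finite.
The \emph{dimension} $\dim(P)$ of a poset $P$ is the least $d$ such that $P$ is isomorphic to a subposet of $\R^d$ with the product order.
In other words, we ask for $d$ order-preserving functions $P\to\R$ such that, whenever $x\nleq y$ in $P$, one of them is larger at $x$ than at $y$.
Allowing only the values $0$ and $1$ defines the \emph{$2$-dimension} $\dim_2(P)$, so $\dim(P)\leq\dim_2(P)$.
The \emph{height} of $P$ is the number of elements in a longest chain.
An element $y$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them, and these pairs are the edges of the \emph{cover graph} of $P$.
A graph class is \emph{monotone} if it contains all subgraphs of its members.

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW}]
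\label{thm:main}
For a monotone graph class $\calC$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $\calC$ is nowhere dense;
\item for all $h\geq1$ and $\epsilon>0$, posets with $n$ elements, height at most $h$, and cover graph in $\calC$ have dimension $\Oh(n^\epsilon)$.
\end{enumerate}
\end{theorem}

The theorem grew out of a result of Streib and Trotter~\cite{ST}, who bounded the dimension of a poset with a planar cover graph by a function of its height.
Planarity was subsequently weakened to
\begin{itemize}[noitemsep]
\item excluding an apex graph as a minor~\cite{JMMTWW};
\item excluding any fixed graph as a topological minor~\cite{Walczak,MW};
\item belonging to a class with bounded expansion~\cite{JMW}.
\end{itemize}
To our knowledge, the argument in~\cite{JMOW} is the only previous proof of Theorem~\ref{thm:main}.

Like that argument, ours uses the weak coloring numbers of Kierstead and Yang~\cite{KY}.
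Let $\pi$ be a linear order on the vertices of a graph $G$, pictured from left to right, and write $\leftmost(X)$ for the leftmost vertex of a non-empty set $X$.
The set $\WR_r^\pi[v]$ consists of the vertices $u$ for which some path of length at most $r$ from $v$ to $u$ has $u$ as its leftmost vertex.
The \emph{weak $r$-coloring number} of $G$ is
\[
\wcol_r(G):=\min_\pi\max_{v\in V(G)}|\WR_r^\pi[v]|.
\]
We need one external result, the following standard fact about graphs.
It plays the same role in~\cite{JMOW}.

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM}, building on Zhu~\cite{Zhu}]
\label{thm:wcol}
If $\calC$ is nowhere dense, then for all $r\geq0$ and $\delta>0$, the $n$-vertex graphs $G\in\calC$ satisfy $\wcol_r(G)=\Oh(n^\delta)$.
\end{theorem}

It is therefore enough to bound the dimension by a polynomial in a weak coloring number, and we can afford an extra factor of $\ln n$.
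The degree of our polynomial is given by the following notion, which we take from Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST}.
A \emph{semi-ladder of length $k$} in $P$ is a sequence $(a_1,b_1),\dots,(a_k,b_k)$ of pairs of elements such that
\[
a_i\nleq b_i\ \text{ for all $i$},\qquad\text{and}\qquad a_j\leq b_i\ \text{ for all $i<j$}.
\]
These conditions force $a_1,\dots,a_k$ to be distinct.

\begin{theorem}
\label{thm:dim}
Let $P$ be a poset with $n\geq2$ elements, height at most $h$, and no semi-ladder of length greater than $\ell$.
If $G$ is its cover graph and $c:=\wcol_{2h-2}(G)$, then
\[
\dim(P)\leq\dim_2(P)\leq\big\lceil 4(2c)^\ell\ln n\big\rceil.
\]
\end{theorem}

The proof rests on one definition.
Write $\Up[a]:=\{y\in P:a\leq y\}$ and $\D[a]:=\{y\in P:y\leq a\}$, and let $\pi$ be any linear order on the elements of $P$.
If $x\nleq a$, then $\Up[a]-\Up[x]$ contains $a$, so we may define
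\[
w(a,x):=\leftmost(\Up[a]-\Up[x])
\qquad\text{and}\qquad
\sigma(a):=\{w(a,x):x\in P,\ x\nleq a\}.
\]
We call $\sigma(a)$ the \emph{signature} of $a$.
Note that $\sigma(a)\subseteq\Up[a]$.
If $y\in\Up[a]-\Up[x]$, then every $z$ with $a\leq z\leq y$ is in this set too.
Following cover relations from $a$ up to $y$, we see that
\begin{equation}
\label{eq:path}
\begin{gathered}
\text{each element of $\Up[a]-\Up[x]$ is joined to $a$ by a path in $G$}\\
\text{of length at most $h-1$ that stays in $\Up[a]-\Up[x]$.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:signature}
For all $a,x,y\in P$,
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item\label{item:small} $|\sigma(a)|\leq\ell$;
\item\label{item:reach} if $a\leq y$ and $x\nleq y$, then $\sigma(a)$ intersects $\WR_{2h-2}^\pi[y]-\sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:small}
List $\sigma(a)$ from left to right as $b_1,\dots,b_k$, where $b_i=w(a,x_i)$.
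Then $x_i\nleq b_i$.
For $i<j$, the element $b_i\in\Up[a]$ lies to the left of $b_j=\leftmost(\Up[a]-\Up[x_j])$, so $x_j\leq b_i$.
Thus $(x_1,b_1),\dots,(x_k,b_k)$ is a semi-ladder, and $k\leq\ell$.

\ref{item:reach}
We have $x\nleq a$, so let $v:=w(a,x)\in\sigma(a)$.
Both $y$ and $v$ lie in $\Up[a]-\Up[x]$.
By~\eqref{eq:path}, this set contains a path of length at most $2h-2$ from $y$ to $v$.
As $v$ is leftmost in the whole set, $v\in\WR_{2h-2}^\pi[y]$.
Finally, $v\notin\sigma(x)$ because $v\notin\Up[x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take $\pi$ with $|\WR_{2h-2}^\pi[y]|\leq c$ for all $y\in P$.
Put each element of $P$ into a set $R$ independently with probability $1/(2c)$, and define an order-preserving function $f\colon P\to\{0,1\}$ by
\[
f(y)=1\quad\Longleftrightarrow\quad\sigma(a)\subseteq R\ \text{ for some $a\leq y$}.
\]
Suppose that $x\nleq y$.
With probability at least $(2c)^{-\ell}$ we have $\sigma(x)\subseteq R$, by Lemma~\ref{lem:signature}\ref{item:small}, and then $f(x)=1$.
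With probability at least $1/2$ the set $R$ avoids $\WR_{2h-2}^\pi[y]-\sigma(x)$, and then $f(y)=0$ by Lemma~\ref{lem:signature}\ref{item:reach}.
These two conditions on $R$ concern disjoint sets, so they are independent.
Hence $f(x)>f(y)$ with probability at least $q:=\frac12(2c)^{-\ell}$.

Now take $d:=\lceil 2q^{-1}\ln n\rceil$ independent copies of $f$.
The expected number of pairs $x\nleq y$ for which no copy is larger at $x$ than at $y$ is less than $n^2e^{-qd}\leq1$.
So for some outcome there is no such pair, and $\dim_2(P)\leq d$.
\end{proof}

It remains to bound the length of semi-ladders.
This is done by the next theorem, which involves neither dimension nor weak coloring numbers.

\begin{theorem}
\label{thm:ladder}
Let $h\geq2$ and $t\geq1$.
If a poset of height at most $h$ has a semi-ladder of length $(2ht^2)^{h^t}$, then its cover graph contains an $\leq\!(2h-3)$-subdivision of $K_t$.
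\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\calC$ is nowhere dense, and fix $h$ and $\epsilon$.
We may assume $h\geq2$.
Choose $t$ so that no graph in $\calC$ contains an $\leq\!(2h-3)$-subdivision of $K_t$.
By Theorem~\ref{thm:ladder}, we may apply Theorem~\ref{thm:dim} with the constant $\ell:=(2ht^2)^{h^t}$ to every poset $P$ with $n\geq 2$ elements, height at most $h$, and cover graph in $\calC$.
Theorem~\ref{thm:wcol} gives $c=\Oh(n^{\epsilon/(2\ell)})$, and so
\[
\dim(P)\leq\dim_2(P)=\Oh(n^{\epsilon/2}\ln n)=\Oh(n^\epsilon).
\]

The converse is the easy direction, and we argue as in~\cite{JMOW}.
The \emph{standard example} $S_m$ has elements $a_1,\dots,a_m,b_1,\dots,b_m$, and its only strict relations are $a_i<b_j$ for $i\neq j$.
An order-preserving function satisfies $f(a_i)>f(b_i)$ for at most one $i$, so $\dim(S_m)\geq m$.
If $\calC$ is monotone and not nowhere dense, then there is $r$ such that, for every $m$, some $\leq\!r$-subdivision $G_m$ of the cover graph of $S_m$ belongs to $\calC$.
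Orient each subdivided edge from its end $a_i$ to its end $b_j$.
Reachability then defines a poset with cover graph $G_m$, height at most $r+2$, and $n\leq rm^2+2m$ elements.
It contains $S_m$, so its dimension is at least $m=\Omega(\sqrt n)$.
Thus (ii) fails for $h=r+2$ and $\epsilon=1/3$.
\end{proof}

Let us compare this with the original proof.
There, a vertex coloring and an analysis of alternating cycles yield an element lying below a set of incomparable pairs of large dimension~\cite[Lemma~7]{JMOW}.
This is iterated, using a lexicographic potential on the height vectors of antichains~\cite[Claim~10]{JMOW}.
The resulting dimension estimates are then used to find distinct branch vertices~\cite[Claim~11]{JMOW}.
Signatures make the first two steps unnecessary, and in the third step the relation $a_i\nleq b_i$ replaces the dimension estimates.

Several of our ingredients have earlier sources.
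The element $w(a,x)$ is a relative version of the leftmost element of a downset, which is used in~\cite[Lemma~7]{JMOW}.
Bounding dimension by independent random trials goes back to F\"uredi and Kahn~\cite{FK}; see~\cite{HMT} for a recent use of random subsets for this purpose.
Excluding a pattern in order to turn an exponential dependence on weak coloring numbers into a polynomial one is a strategy known from neighborhood complexity~\cite{EGKKPRS}.
Theorem~\ref{thm:ladder} is a poset analogue of the bound on semi-ladders for the relation ``at distance at most $r$'' in nowhere dense classes~\cite[Theorem~10]{FPST}.
Its proof keeps an idea of Micek and Wiechert~\cite{MW}, also used in~\cite{JMOW}: find the branch vertices one by one while shrinking a common pool of connectors.

Section~\ref{sec:nowhere-dense} contains the proof of Theorem~\ref{thm:ladder}, which completes the proof of Theorem~\ref{thm:main}.
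In Section~\ref{sec:applications} we show that signatures also give bounds that do not depend on $n$.
Section~\ref{sec:open} raises a question about the exponent.

\section{Nowhere Dense Classes}
\label{sec:nowhere-dense}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Let $P$ be the poset, let $G$ be its cover graph, and put $m:=2ht^2$.
Consider a semi-ladder $(a_1,b_1),(a_2,b_2),\dots$ of length $m^{h^t}$, and let $A_0$ be the set of all its elements $a_i$.
A \emph{fan} from a vertex $z$ to a set $A$ is a family of paths in $G$ of length at most $h-1$, one from $z$ to each element of $A$, any two of which share only $z$.

\begin{claim}
There are distinct elements $z_1,\dots,z_t$ and sets $A_0\supseteq A_1\supseteq\dots\supseteq A_t$ such that, for $1\leq j\leq t$, we have $|A_j|=m^{h^{t-j}}$ and $A_j\subseteq\D[z_j]$, and there is a fan from $z_j$ to $A_j$.
\end{claim}

\begin{proof}
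Suppose that we have reached $A_{j-1}$, which has size $k^h$ for $k:=m^{h^{t-j}}$.
Let $a_i$ be its element of least index.
Then $A:=A_{j-1}-\{a_i\}$ is contained in $\D[b_i]$.
Give each element of $\D[b_i]-\{b_i\}$ a parent in $\D[b_i]$ that covers it.
This defines a tree in $G$ with root $b_i$ and depth at most $h-1$.
Let $T$ be the union of its paths from the root to $A$.

Some vertex $z_j$ has at least $k$ children in $T$, since otherwise
\[
|V(T)|\leq\sum_{s=0}^{h-1}(k-1)^s\leq k^{h-1}<k^h-1=|A|.
\]
Choose $k$ of these children, and form $A_j$ by taking one element of $A$ from the subtree of each.
Then $A_j\subseteq\D[z_j]$, and $T$ contains a fan from $z_j$ to $A_j$.
We have $a_i\nleq z_j$ because $z_j\leq b_i$.
On the other hand, $a_i\in A_{j-1}$ lies below each of $z_1,\dots,z_{j-1}$.
Hence $z_j$ is different from all of them.
\end{proof}

In particular, each $z_j$ has a fan to $A_t$, and $|A_t|=m$.
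We now join the pairs $z_i,z_j$ greedily by paths of length at most $2h-2$.
When a pair is considered, let $W$ consist of $z_1,\dots,z_t$ and the vertices of all paths chosen so far.
Then
\[
|W|\leq t+\binom t2(2h-3)<ht^2=m/2.
\]
At most $|W|$ paths of the fan from $z_i$ meet $W-\{z_i\}$, and at most $|W|$ paths of the fan from $z_j$ meet $W-\{z_j\}$.
So some $a\in A_t$ is the end of none of these paths.
The union of the two fan paths ending at $a$ contains a path from $z_i$ to $z_j$ of length at most $2h-2$ with no internal vertex in $W$, and we choose it.
Once all pairs are joined, we have an $\leq\!(2h-3)$-subdivision of $K_t$.
\end{proof}

\section{Applications}
\label{sec:applications}

This section is not needed for Theorem~\ref{thm:main}.
Since $\dim_2(P)\geq\log_2n$, the logarithm in Theorem~\ref{thm:dim} is unavoidable for $2$-dimension.
For ordinary dimension we can remove it by coloring the signatures instead of sampling.

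\begin{theorem}
\label{thm:no-log}
Let $P$ be a poset of height at most $h$ with no semi-ladder of length greater than $\ell$.
If $G$ is its cover graph and $c:=\wcol_{4h-4}(G)$, then
\[
\dim(P)\leq2\sum_{i=0}^{\ell}\binom ci\leq\min\big\{2(c+1)^\ell,\ 2^{c+1}\big\}.
\]
\end{theorem}

\begin{proof}
Define the signatures using an order $\pi$ that attains $\wcol_{4h-4}(G)$.
Going from left to right, give each element $v$ a color $\phi(v)\in\{1,\dots,c\}$ that does not appear on $\WR_{4h-4}^\pi[v]-\{v\}$.
Partition the elements $a\in P$ into classes according to the color set $\phi(\sigma(a))$.
By Lemma~\ref{lem:signature}\ref{item:small}, there are at most $\sum_{i\leq\ell}\binom ci$ classes.
Let $\prec$ be the linear order on $P$ that compares the characteristic vectors of the sets $\Up[a]$ lexicographically, with coordinates ordered by $\pi$.

\begin{claim}
For every class $X$ and every $y\in P$, the set $\D[y]\cap X$ is a (possibly empty) interval of $(X,\prec)$.
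\end{claim}

\begin{proof}
Suppose that $a,a'\in\D[y]\cap X$ and that some $x\nleq y$ lies between them in $\prec$.
Let $u$ be the leftmost element on which $\Up[a]$ and $\Up[a']$ differ.
By symmetry we may assume $u=w(a,a')$.
Since $x$ lies between $a$ and $a'$, the three sets $\Up[a]$, $\Up[a']$, $\Up[x]$ agree to the left of $u$.
Since $a$ and $a'$ are in the same class, some $u'=w(a',z)\in\sigma(a')$ has the same color as $u$.
Also $u'\neq u$, because $u\notin\Up[a']$.

If $u'$ is to the left of $u$, then the agreement of $\Up[a]$ and $\Up[a']$ gives $u'=w(a,z)$.
By~\eqref{eq:path}, we can join $a$ to $u$ within $\Up[a]-\Up[a']$ and to $u'$ within $\Up[a]-\Up[z]$.
Neither set has an element to the left of $u'$, so $u'\in\WR_{2h-2}^\pi[u]$.

If $u$ is to the left of $u'$, use~\eqref{eq:path} to join the consecutive terms of $u,a,y,a',u'$ within
\[
\Up[a]-\Up[a'],\quad \Up[a]-\Up[x],\quad \Up[a']-\Up[x],\quad \Up[a']-\Up[z],
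\]
respectively.
None of these sets has an element to the left of $u$, so $u\in\WR_{4h-4}^\pi[u']$.
Both cases contradict $\phi(u)=\phi(u')$.
\end{proof}

Each class $X=\{x_1\prec\dots\prec x_k\}$ now contributes two coordinates.
Map $y$ to $(-i,j)$ if $\D[y]\cap X=\{x_i,\dots,x_j\}$, and to $(-k-1,0)$ if this set is empty.
Both coordinates are order-preserving.
The element $x_p$ has first coordinate at least $-p$ and second coordinate at least $p$.
If $x_p\nleq y$, then $x_p$ is outside the interval $\D[y]\cap X$, so one of the two coordinates is larger at $x_p$ than at $y$.
\end{proof}

Together with Theorem~\ref{thm:ladder}, the first term in the minimum recovers the polynomial bound of~\cite[Theorem~5]{JMOW}: if $h\geq2$ and $G$ contains no $\leq\!(2h-3)$-subdivision of $K_t$, then
\[
\dim(P)\leq(3c)^{f(h,t)},\qquad\text{where } f(h,t):=(2ht^2)^{h^t}.
\]
The second term is a variant of the bound $\dim(P)\leq4^{\wcol_{3h-3}(G)}$ of~\cite[Theorem~2]{JMOW}, with a smaller base but a larger radius.
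Each weak coloring number is bounded on a class with bounded expansion~\cite{Zhu}, so we also recover the result of~\cite{JMW} that posets of bounded height with cover graphs in such a class have bounded dimension.

\section{Open problems}
\label{sec:open}

The standard example $S_m$ is a semi-ladder of length $m$.
However, a poset can have long semi-ladders without containing even $S_2$, as when its only strict relations are $a_j<b_i$ for $i<j$.
We do not know whether excluding a standard example already gives a polynomial bound.

\begin{problem}
Are there functions $r$ and $g$ such that every poset $P$ of height at most $h$ with no subposet isomorphic to $S_m$ satisfies
\[
\dim(P)\leq\big(2\wcol_{r(h)}(G)\big)^{g(h,m)},
\]
where $G$ is the cover graph of $P$?
\end{problem}

\end{document}
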